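\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvb}{\overline{\operatorname{div}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{Greybody Factors, Superradiance, and Mode Stability of Rotating Linear
Dilaton Black Holes under Coupled Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coupled gravitational, electromagnetic, dilaton, and axion
perturbations of rotating linear dilaton black holes (RLDBHs) in closed form,
for every non-extremal rotation $0\leq a<M$. In suitable frames, each component
of the perturbation obeys its own hypergeometric equation. This gives the exact
greybody factor (GF), absorption cross-section (ACS), and decay rate (DR) of all
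physical polarizations. Unlike test scalar waves, the coupled waves can be
superradiantly scattered to infinity. This happens if and only if $a/M>24/25$,
and the sharp upper bound on the gain is about $1.42\%$. We also prove that these
black holes (BHs) have no exponentially growing mode of finite energy.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A BH radiates thermally \cite{Hawking}, but its radiation must cross the curved
exterior before it reaches spatial infinity (SI). The transmission probability
of a mode is its GF, from which ACS and DR follow. For a rotating BH the spin of
the wave matters greatly. The Kerr BH amplifies gravitational waves far more
than scalar waves \cite{TP}, and near extremality its emission is dominated by
gravitons \cite{Page}. A test scalar field is therefore an incomplete guide to
the radiation of a rotating BH. If the BH is also charged, gravitons mix with
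the other fields and the problem is much harder. The coupled equations of the
Kerr--Newman BH, for instance, were separated only recently \cite{Hintz}.

The RLDBH is a non-asymptotically flat (NAF) solution of the
Einstein--Maxwell--dilaton--axion (EMDA) theory, found in \cite{CGL}. Its GF for
a massless test scalar was obtained by Li \cite{Li}. Sakalli and Aslan \cite{SA}
computed the corresponding ACS and DR, and observed that no propagating scalar
wave is superradiant. Charged massive scalars were treated in \cite{Sakalli}.
On the basis of test scalars, the RLDBH was also argued to be unstable
\cite{CGL,Li}. Less is known about the fields of the EMDA theory itself.
Ref.~\cite{CGL} treats spherical perturbations of the static solution. Pope,
Rohrer, and Whiting \cite{PRW1,PRW2} decoupled the perturbations with $l\geq2$ of
the static asymptotically flat EMDA BHs and proved their mode stability; the
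static linear dilaton BH is a limit of those solutions. We know of no solution
of the coupled problem for the RLDBH.

In this paper, we solve the full linearized field equations (LFEs) of the EMDA
theory on the RLDBH. The waves are labelled by a frequency $\omega$, an azimuthal
number $m$, and an integer $j\geq1$. All polarizations with the same labels have
the same GF, Eq.~(\ref{GF}). It has the functional form of the scalar GF with $j$
in place of the orbital number, but $|m|$ now runs up to $j+1$. The extra modes
are superradiant when $a/M>24/25$. The same solution yields mode stability.

Our method combines two known ideas. The first is to linearize the string-frame
equations with the two torsionful connections, one for each index of the
perturbation. This appears in double field theory \cite{HZ,BHL}, and in the form
closest to ours in the work of Lee \cite{Lee}. The second is that wave operators
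on coset backgrounds reduce to Casimir operators. It has been used for scalars on
two-dimensional BHs \cite{DVV,GRS}, and vector fields on cosets were studied in
\cite{LT}. That the throats of rotating heterotic BHs have a coset description
was shown in \cite{JM}. These works suggested our choice of frames, but the
derivation below uses no conformal field theory.

Section 2 presents the RLDBH and derives the LFEs, which are separated in
Sect.~3. The angular equation is solved in Sect.~4. Section 5 contains the radial
solution and the proof of mode stability. We compute GF, ACS, and DR in Sect.~6
and conclude in Sect.~7.

\section{RLDBH in the EMDA Theory and LFEs}

The EMDA action for the metric, the dilaton $\phi$, the axion $\chi$, and the
Maxwell field $F=dA$ is
\begin{equation}
\frac{1}{16\pi}\int d^{4}x\sqrt{-g}\left[R-2(\partial\phi)^{2}
-\tfrac12e^{4\phi}(\partial\chi)^{2}-e^{-2\phi}F^{2}-\chi F\widetilde F\right].
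\end{equation}
The RLDBH has a length scale $r_{0}$, fixed by the background charge. We measure
all lengths in units of $r_{0}$. The solution then reads \cite{CGL}
\begin{gather}
ds^{2}=-\frac{\Delta}{r}dt^{2}+r\left(\frac{dr^{2}}{\Delta}+d\theta^{2}
+\sin^{2}\theta\,\eta^{2}\right),\qquad \eta=d\varphi-\frac{a}{r}dt,\\
\chi+ie^{-2\phi}=\frac{i}{r-ia\cos\theta},\qquad
\sqrt2A=\frac{r^{2}+a^{2}\cos^{2}\theta}{r}dt+a\sin^{2}\theta\,d\varphi,
\end{gather}
where $\Delta=(r-r_{+})(r-r_{-})$, $r_{\pm}=M\pm b$, and $b=\sqrt{M^{2}-a^{2}}$.
We assume $0\leq a<M$. The surface gravity, the temperature, and the angular
velocity of the horizon are
\begin{equation}
\kappa=\frac{b}{r_{+}},\qquad T_{H}=\frac{\kappa}{2\pi},\qquad
\Omega_{H}=\frac{a}{r_{+}}.
\end{equation}

We first pass to more convenient variables. Electric--magnetic duality is a
symmetry of the field equations that keeps $g$ fixed and sends $\chi+ie^{-2\phi}$
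to $-1/(\chi+ie^{-2\phi})=a\cos\theta+ir$. The dual dilaton $\Phi$ thus satisfies
$e^{-2\Phi}=r$. Up to a sign, the dual potential is $\mathcal A/\sqrt2$ with
$\mathcal A=\cos\theta\,\eta$; see Eq.~(4.5) of \cite{CGL}. The dual axion can be
traded for a three-form $H_{4}$ with $dH_{4}=-d\mathcal A\wedge d\mathcal A$. For
the RLDBH, $H_{4}=\sin^{2}\theta\,\eta\wedge d\eta$. Now add a coordinate $\psi$,
on which nothing depends, and put
\begin{equation}
G=e^{2\Phi}g+(d\psi+\mathcal A)^{2},\qquad
H=H_{4}+(d\psi+\mathcal A)\wedge d\mathcal A. \label{lift}
\end{equation}
Then $H=dB$ locally. By the standard circle reduction \cite{MS}, with a constant
radius and the two vector fields identified, the EMDA equations are equivalent
to the equations of the action
\begin{equation}
\int d^{5}x\sqrt{-G}\,e^{-2\Phi}\left[R+4(\partial\Phi)^{2}
-\tfrac1{12}H^{2}\right] \label{act5}
\end{equation}
for fields of the form (\ref{lift}). With $\sigma=\eta+\cos\theta\,d\psi$, the
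RLDBH becomes
\begin{equation}
\begin{split}
G&=-\frac{\Delta}{r^{2}}dt^{2}+\frac{dr^{2}}{\Delta}+d\theta^{2}
+\sin^{2}\theta\,d\psi^{2}+\sigma^{2},\\
H&=\sigma\wedge(d\eta+\sin\theta\,d\theta\wedge d\psi),\qquad e^{-2\Phi}=r.
\end{split}\label{bg}
\end{equation}
Here $(\theta,\varphi,\psi)$ are Euler angles on $S^{3}$.

Let $\nabla^{\pm}$ be the metric connections with coefficients
$\Gamma^{\pm}_{IJ,P}=\Gamma_{IJ,P}\pm\frac12H_{IJP}$. Write
$R_{PIJQ}=G(R^{+}(\partial_{P},\partial_{I})\partial_{J},\partial_{Q})$ for the
curvature of $\nabla^{+}$. Since $dH=0$, the curvature of $\nabla^{-}$ is obtained
by exchanging the two index pairs. The field equations of (\ref{act5}) are
\begin{equation}
\begin{split}
\mathcal E_{IJ}&\equiv R_{PIJ}{}^{P}+2\nabla^{+}_{I}\partial_{J}\Phi=0,\\
\mathcal S&\equiv R+4\nabla^{2}\Phi-4(\partial\Phi)^{2}-\tfrac1{12}H^{2}=0,
\end{split}
\end{equation}
where $R$ and $\nabla$ in the second line refer to the Levi-Civita connection.

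We collect the perturbations in
\begin{equation}
h_{IJ}=\delta G_{IJ}-\delta B_{IJ},\qquad
\Upsilon=\delta\Phi-\tfrac14G^{IJ}\delta G_{IJ}.
\end{equation}
Throughout, they are proportional to $e^{-i\omega t+im\varphi}$ with
$\omega\neq0$. By Cartan's formula, a closed form with this time dependence is
exact, so the dualizations above involve no global obstruction. For the ansatz
(\ref{lift}) one can take $\delta B_{I\psi}=\delta\mathcal A_{I}=\delta G_{I\psi}$.
Hence the EMDA perturbations correspond exactly to the $\psi$-independent pairs
$(h,\Upsilon)$ with $h_{I\psi}=0$.

Following \cite{Lee}, let $D$ act as $\nabla^{-}$ on the first (``left'') index of
$h$ and as $\nabla^{+}$ on the second (``right'') index. Define
\begin{equation}
\begin{gathered}
\Box=e^{2\Phi}D^{P}e^{-2\Phi}D_{P},\\
(\dv h)_{J}=e^{2\Phi}D^{P}(e^{-2\Phi}h_{PJ}),\qquad
(\dvb h)_{I}=e^{2\Phi}D^{P}(e^{-2\Phi}h_{IP}).
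\end{gathered}
\end{equation}
The divergence of a vector carries the same weight $e^{-2\Phi}$. The torsion
drops out of an index on which a divergence is taken.

In terms of $E=G-B$ we have
$2\Gamma^{+}_{IJ,P}=\partial_{I}E_{PJ}+\partial_{J}E_{IP}-\partial_{P}E_{IJ}$.
Varying this expression gives
\begin{equation}
C_{IJP}\equiv G_{PQ}\,\delta\Gamma^{+}_{IJ}{}^{Q}
=\tfrac12\left(\nabla^{+}_{I}h_{PJ}+\nabla^{-}_{J}h_{IP}-D_{P}h_{IJ}\right),
\end{equation}
where $\nabla^{\pm}$ acts on both indices of $h$. In the Palatini identity, the
torsion term turns $\nabla^{+}$ into $\nabla^{-}$ on the index $I$. Moreover,
$C_{PJ}{}^{P}=\partial_{J}\,\delta\ln\sqrt{-G}$. Therefore
\begin{equation}
\delta\mathcal E_{IJ}=e^{2\Phi}D^{P}(e^{-2\Phi}C_{IJP})
+2\nabla^{+}_{I}\partial_{J}\Upsilon,
\end{equation}
with $I$ a left index and $J$ a right index. The Ricci identity gives
\begin{equation}
e^{2\Phi}D^{P}(e^{-2\Phi}\nabla^{+}_{I}h_{PJ})
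=\nabla^{+}_{I}(\dv h)_{J}+\mathcal E_{IQ}h^{Q}{}_{J}-R_{PIJQ}h^{PQ}.
\label{ricci}
\end{equation}
The term $\nabla^{-}_{J}h_{IP}$ obeys the mirror identity, with the same curvature
term. Using $\mathcal E_{IJ}=0$ and
$\nabla^{+}_{I}\partial_{J}\Upsilon=\nabla^{-}_{J}\partial_{I}\Upsilon$, and varying
$\mathcal S$ directly, we arrive at the LFEs
\begin{align}
-2\delta\mathcal E_{IJ}&=(\mathbb Lh)_{IJ}-\nabla^{+}_{I}\bar\Lambda_{J}
-\nabla^{-}_{J}\Lambda_{I}=0,\label{LFE1}\\
\delta\mathcal S&=\dv\Lambda+2\Box\Upsilon=\dv\bar\Lambda+2\Box\Upsilon=0,
\label{LFE2}
\end{align}
where
\begin{equation}
\begin{gathered}
(\mathbb Lh)_{IJ}=\Box h_{IJ}+2R_{PIJQ}h^{PQ},\\
\bar\Lambda=\dv h+2d\Upsilon,\qquad \Lambda=\dvb h+2d\Upsilon.
\end{gathered}
\end{equation}
This is the pointwise, Lorentzian form of the second variation formula of
\cite{Lee}.

Diffeomorphisms and gauge transformations are described by a right covector $u$,
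with $u_{\psi}=0$, and a left covector $v$:
\begin{equation}
\delta h_{IJ}=\nabla^{+}_{I}u_{J}+\nabla^{-}_{J}v_{I},\qquad
\delta\Upsilon=-\tfrac14(\dv u+\dv v).\label{gauge}
\end{equation}
The vector version of Eq.~(\ref{ricci}) shows that
\begin{equation}
\delta\bar\Lambda=\Box u+\tfrac12dw,\qquad \delta\Lambda=\Box v-\tfrac12dw,
\qquad w\equiv\dv v-\dv u.\label{gauge2}
\end{equation}
A pair $(u,v)=(df,-df)$ acts trivially and has $w=-2\Box f$. In the harmonic gauge
$\Lambda=\bar\Lambda=0$, the LFEs reduce to $\mathbb Lh=0$ and $\Box\Upsilon=0$. We
show in Sects.~5 and 6 that this gauge can be reached with the required boundary
conditions.

\section{Separation of the LFEs}

Put $r=M+b\cosh\rho$, $c=\cosh\rho$, and $s=\sinh\rho$, so that $\Delta=b^{2}s^{2}$.
Introduce the vector fields
\begin{equation}
\begin{gathered}
T=\frac{M\partial_{t}+a\partial_{\varphi}}{b},\qquad
Z=\frac{a\partial_{t}+M\partial_{\varphi}}{b},\qquad \bar Z=\partial_{\psi},\\
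U=\frac{\partial_{t}+cT}{s},\qquad \bar U=\frac{T+c\,\partial_{t}}{s},\\
V=\frac{\partial_{\psi}-\cos\theta\,\partial_{\varphi}}{\sin\theta},\qquad
\bar V=\frac{\partial_{\varphi}-\cos\theta\,\partial_{\psi}}{\sin\theta}.
\end{gathered}
\end{equation}
Since $U^{2}-\bar U^{2}=T^{2}-\partial_{t}^{2}=Z^{2}-\partial_{\varphi}^{2}$, the
inverse metric has two orthonormal decompositions:
\begin{equation}
G^{-1}=\partial_{\rho}^{2}-\bar U^{2}+\partial_{\theta}^{2}+\bar V^{2}+\bar Z^{2}
=\partial_{\rho}^{2}-U^{2}+\partial_{\theta}^{2}+V^{2}+Z^{2}.
\end{equation}
The left frame consists of
\begin{equation}
X_{\pm}=\partial_{\rho}\pm U,\qquad Y_{\pm}=\partial_{\theta}\pm iV,\qquad Z,
\end{equation}
to which we assign the weights $(p,q)=(\pm1,0)$, $(0,\pm1)$, and $(0,0)$. The right
frame $\bar X_{\pm},\bar Y_{\pm},\bar Z$ and its weights $(\bar p,\bar q)$ are defined
in the same way from $\bar U$ and $\bar V$. We write $e$ and $\bar e$ for members of
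the two frames.

In these frames both connections are diagonal:
\begin{equation}
\nabla^{-}e=(p\alpha+q\beta)\otimes e,\qquad
\nabla^{+}\bar e=(\bar p\bar\alpha+\bar q\bar\beta)\otimes\bar e,\label{conn}
\end{equation}
where
\begin{equation}
\alpha=\frac{b}{r}dt,\quad \beta=i\eta,\quad
\bar\alpha=\frac{M\,dt-a\,d\varphi-a\cos\theta\,d\psi}{r},\quad
\bar\beta=i\,d\psi.
\end{equation}
To prove the second relation in (\ref{conn}), it suffices to verify the structure
equation $d\bar e^{\flat}=(\bar p\bar\alpha+\bar q\bar\beta)\wedge\bar e^{\flat}
+i_{\bar e}H$. With $\vartheta=(bs/r)dt$, the coframe is
\begin{equation}
\bar X_{\pm}^{\flat}=d\rho\mp\vartheta,\qquad
\bar Y_{\pm}^{\flat}=d\theta\pm i\sin\theta\,\eta,\qquad
\bar Z^{\flat}=d\psi+\mathcal A.
\end{equation}
The structure equation then follows from
$\bar\alpha=(Mr-a^{2})r^{-2}dt-(a/r)\sigma$ and the contractions of Eq.~(\ref{bg}):
\begin{equation}
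\begin{gathered}
i_{\partial_{\rho}}H=-\frac{a}{r}\sigma\wedge\vartheta,\qquad
i_{\bar U}H=\frac{a}{r}\sigma\wedge d\rho,\qquad i_{\bar Z}H=d\mathcal A,\\
i_{\partial_{\theta}}H=\sin\theta\,d\psi\wedge\eta,\qquad
i_{\bar V}H=d(\sin\theta\,\eta)+d\theta\wedge d\psi.
\end{gathered}
\end{equation}
For the first relation in (\ref{conn}), use
$\nabla^{-}_{\bar e}e=\nabla^{+}_{e}\bar e-[e,\bar e]$. The only nonzero
commutators between the two frames are
\begin{equation}
[X_{\epsilon},\bar X_{\epsilon'}]=\frac{\epsilon\epsilon'}{s}
(\bar X_{\epsilon'}-X_{\epsilon}),\qquad
[Y_{\epsilon},\bar Y_{\epsilon'}]=\frac{\epsilon\epsilon'}{\sin\theta}
(Y_{\epsilon}-\bar Y_{\epsilon'}),
\end{equation}
with $\epsilon,\epsilon'=\pm$. The only nonzero values of $\bar\alpha$ and
$\bar\beta$ on the left frame are $\bar\alpha(X_{\pm})=\pm1/s$ and
$\bar\beta(Y_{\pm})=\mp1/\sin\theta$. Hence $\nabla^{-}$ is diagonal, with
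$\alpha(\bar X_{\pm})=\pm1/s$, $\beta(\bar Y_{\pm})=\mp1/\sin\theta$, and all other
values zero. These are the forms given above.

The curvature is $R^{+}\bar e=\bar p\,d\bar\alpha\otimes\bar e$. Since
$\bar\alpha=-U^{\flat}/s$ and $V^{\flat}=\sin\theta\,d\psi$, we have
\begin{equation}
d\bar\alpha=\frac{b\,d\rho\wedge U^{\flat}+a\,d\theta\wedge V^{\flat}}{r},\qquad
i_{e}\,d\bar\alpha=\frac{bp-iaq}{r}\,e^{\flat}.
\end{equation}
Thus the curvature term of $\mathbb L$ is diagonal as well. It multiplies the
component $h(e,\bar e)$ by
\begin{equation}
-\frac{2\bar p\,(bp-iaq)}{r}.\label{curv}
\end{equation}

Next we evaluate $\Box$. Define
\begin{equation}
\varpi=\frac{M\omega-am}{b},\qquad n=\frac{Mm-a\omega}{b},\qquad
\widetilde\omega=\omega-m\Omega_{H},
\end{equation}
so that $T=-i\varpi$ and $Z=in$ on a mode. These quantities satisfy
\begin{equation}
\varpi^{2}-\omega^{2}=n^{2}-m^{2},\qquad
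\omega+\varpi=\widetilde\omega/\kappa.\label{ids}
\end{equation}
To the component $h(e,\bar e)$ we attach the numbers
\begin{equation}
\tau=-i\varpi-p,\qquad \bar\tau=-i\omega-\bar p,\qquad \mu=m-q,\qquad
\bar\mu=-\bar q.
\end{equation}
On this component $D=d-p\alpha-q\beta-\bar p\bar\alpha-\bar q\bar\beta$, which gives
$D_{\rho}=\partial_{\rho}$, $D_{\theta}=\partial_{\theta}$, and
\begin{equation}
\begin{gathered}
D_{\bar U}=\frac{\tau+c\bar\tau}{s}+\frac{\bar p\,bs}{r},\qquad
D_{\bar V}=i\frac{\mu-\bar\mu\cos\theta}{\sin\theta}
+\frac{\bar p\,a\sin\theta}{r},\\
D_{\bar Z}=i\bar\mu+\frac{\bar p\,a\cos\theta}{r}.
\end{gathered}
\end{equation}
The terms of $-D_{\bar U}^{2}+D_{\bar V}^{2}+D_{\bar Z}^{2}$ that contain $1/r$ add up to
\begin{equation}
\frac{2\bar p}{r}\left[ia\mu-b(\tau+c\bar\tau)\right]
+\bar p^{2}\,\frac{a^{2}-\Delta}{r^{2}}
=\bar\tau^{2}+\omega^{2}+\frac{2\bar p\,(bp-iaq)}{r}.
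\end{equation}
The last term cancels the curvature term (\ref{curv}). The measure
$e^{-2\Phi}\sqrt{-G}$ is proportional to $s\sin\theta$ in the coordinates
$(\rho,\theta)$. We therefore obtain the master operator
\begin{equation}
\mathbb L=\mathcal C_{\rho}+\mathcal C_{\theta}+\omega^{2},\label{master}
\end{equation}
with
\begin{align}
\mathcal C_{\rho}&=\partial_{\rho}^{2}+\frac{c}{s}\partial_{\rho}
-\frac{\tau^{2}+\bar\tau^{2}+2c\tau\bar\tau}{s^{2}},\\
\mathcal C_{\theta}&=\partial_{\theta}^{2}+\cot\theta\,\partial_{\theta}
-\frac{\mu^{2}+\bar\mu^{2}-2\mu\bar\mu\cos\theta}{\sin^{2}\theta}.
\end{align}
It acts separately on each of the twenty components with $\bar e\neq\bar Z$. The
same formula gives $\Box$ on $u$, on $v$, and on scalars, with the weights of the
missing indices set to zero.

We also need the first-order operators. The gradient $\nabla^{+}_{e}u$ in
Eq.~(\ref{gauge}) acts as $K_{\pm}$, $L_{\pm}$, and $in$ for $e=X_{\pm}$, $Y_{\pm}$,
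and $Z$, where
\begin{equation}
K_{\pm}=\partial_{\rho}\pm\frac{\bar\tau+c\tau}{s},\qquad
L_{\pm}=\partial_{\theta}\mp\frac{\bar\mu-\mu\cos\theta}{\sin\theta}.
\end{equation}
The parameters are always those of the component acted upon. The gradient
$\nabla^{-}_{\bar e}v$ acts as $\bar K_{\pm}$ and $\bar L_{\pm}$, obtained by
exchanging barred and unbarred parameters. The vectors $X_{\pm},\bar X_{\pm}$ have
divergence $c/s$, and $Y_{\pm},\bar Y_{\pm}$ have divergence $\cot\theta$. Hence
\begin{equation}
\begin{split}
\dv h&=\tfrac12\sum_{\pm}\left[K_{\mp}h(X_{\pm},\cdot)+L_{\mp}h(Y_{\pm},\cdot)\right]
+in\,h(Z,\cdot),\\
\dvb h&=\tfrac12\sum_{\pm}\left[\bar K_{\mp}h(\cdot,\bar X_{\pm})
+\bar L_{\mp}h(\cdot,\bar Y_{\pm})\right],
\end{split}\label{divs}
\end{equation}
and likewise for $\dv v$ and $\dv u$. The operator $K_{\pm}$ shifts $\tau$ to
$\tau\mp1$, and $L_{\pm}$ shifts $\mu$ to $\mu\mp1$. Direct multiplication gives
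\begin{equation}
K_{\mp}K_{\pm}=\mathcal C_{\rho}-\tau(\tau\mp1),\qquad
L_{\mp}L_{\pm}=\mathcal C_{\theta}+\mu(\mu\mp1),
\end{equation}
and the same holds for the barred operators. It follows that all gradients and
divergences commute with $\mathcal C_{\rho}$, with $\mathcal C_{\theta}$, and so with
the master operator.

Writing a component as $R(\rho)\Theta(\theta)e^{-i\omega t+im\varphi}$, we find that
$\mathbb Lh=0$ separates into
\begin{gather}
\mathcal C_{\theta}\Theta=-j(j+1)\Theta,\label{ang}\\
\mathcal C_{\rho}R=\left(\nu^{2}-\tfrac14\right)R,\qquad
\nu^{2}=\left(j+\tfrac12\right)^{2}-\omega^{2}.\label{rad}
\end{gather}

\section{Solution of the Angular Equation}

The fields $e^{\mp i\varphi}Y_{\pm}$ and $e^{\mp i\psi}\bar Y_{\pm}$ are smooth on
$S^{3}$, as are the other frame vectors. A perturbation is therefore smooth on the
axis precisely when each $e^{i\mu\varphi+i\bar\mu\psi}\Theta$ is a smooth function on
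$S^{3}$. With $z=(1-\cos\theta)/2$ and $j_{0}=\max(|\mu|,|\bar\mu|)$, the smooth
solutions of Eq.~(\ref{ang}) are
\begin{equation}
\Theta\propto z^{|\mu-\bar\mu|/2}(1-z)^{|\mu+\bar\mu|/2}
F\left(j_{0}-j,\,j_{0}+j+1;\,1+|\mu-\bar\mu|;\,z\right),
\end{equation}
where $j=j_{0},j_{0}+1,\dots$ We normalize them as the Wigner functions,
$\Theta=d^{j}_{\mu\bar\mu}(\theta)$. These form a complete orthogonal set with
$\int_{0}^{\pi}\Theta^{2}\sin\theta\,d\theta=2/(2j+1)$, and they obey \cite{VMK}
\begin{equation}
\begin{split}
L_{\pm}d^{j}_{\mu\bar\mu}&=\mp\sqrt{j(j+1)-\mu(\mu\mp1)}\;d^{j}_{\mu\mp1,\bar\mu},\\
\bar L_{\pm}d^{j}_{\mu\bar\mu}&=\pm\sqrt{j(j+1)-\bar\mu(\bar\mu\mp1)}\;
d^{j}_{\mu,\bar\mu\mp1}.
\end{split}\label{ladder}
\end{equation}

Every operator in Eqs.~(\ref{LFE1})--(\ref{gauge2}) thus preserves $j$. In any
gauge, a perturbation decomposes into independent \emph{sectors} $(\omega,m,j)$,
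and by a mode we mean a solution of the LFEs in one sector. A component is present
in a sector only if
\begin{equation}
|m-q|\leq j,\qquad |\bar q|\leq j.\label{range}
\end{equation}
For $j\geq1$ the right index takes four values. The left index takes five values
if $|m|<j$, four if $|m|=j$, and one if $|m|=j+1$. For $j=0$ the right index takes
only the values $\bar X_{\pm}$. Scalars, and the covector $u$, are present only if
$|m|\leq j$.

\section{Solution of the Radial Equation}

In this section, we take $\Im\omega\geq0$, $\omega\neq0$, and $\Re\nu\geq0$. Let
\begin{equation}
x=\frac{r-r_{+}}{r_{+}-r_{-}}=\sinh^{2}\frac{\rho}{2},\qquad
R=x^{(\tau+\bar\tau)/2}(1+x)^{(\tau-\bar\tau)/2}\,\mathcal R(x).
\end{equation}
Then Eq.~(\ref{rad}) becomes the hypergeometric equation
\begin{equation}
x(1+x)\mathcal R''+\left[\widehat c+(\widehat a+\widehat b+1)x\right]\mathcal R'
+\widehat a\,\widehat b\,\mathcal R=0,\label{hyp}
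\end{equation}
with
\begin{equation}
\widehat a=\tfrac12+\tau+\nu,\qquad \widehat b=\tfrac12+\tau-\nu,\qquad
\widehat c=1+\tau+\bar\tau.
\end{equation}

We call a perturbation \emph{regular} if it is smooth across the future horizon.
In the ingoing coordinates $t+\int r\,dr/\Delta$ and $\varphi+\int a\,dr/\Delta$,
\begin{equation}
\bar X_{-}=\sqrt\Delta\,\partial_{r},\qquad
X_{-}=\sqrt\Delta\left[\partial_{r}-\frac{T-\partial_{t}}{b(1+c)}\right].
\end{equation}
So $\Delta^{p/2}e$ and $\Delta^{\bar p/2}\bar e$ are smooth frames at $r=r_{+}$. The
change of coordinates multiplies $R$ by $x^{i(\omega+\varpi)/2}$ times a smooth
nonvanishing factor. Hence a perturbation is regular if and only if every
$\mathcal R$ is smooth at $x=0$.

One regular solution of Eq.~(\ref{hyp}) is
\begin{equation}
\mathcal R=\frac{1}{\Gamma(\widehat c)}F(\widehat a,\widehat b;\widehat c;-x),
\label{reg}
\end{equation}
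which is defined for every $\widehat c$. The connection formula \cite{NIST} gives
its behavior at SI:
\begin{equation}
\begin{gathered}
R\simeq Q(\nu)\,x^{-1/2+\nu}+Q(-\nu)\,x^{-1/2-\nu},\\
Q(\nu)=\frac{\Gamma(2\nu)}{\Gamma(\frac12+\tau+\nu)\,\Gamma(\frac12+\bar\tau+\nu)}.
\end{gathered}\label{asym}
\end{equation}
When $\Re\nu>0$ we use only the leading term, which is valid also when $2\nu$ is an
integer.

The key fact is that \emph{for every component present in a sector, neither
$\frac12+\tau+\nu$ nor $\frac12+\bar\tau+\nu$ is a non-positive integer.} To see this,
note that $\Im\varpi=(M/b)\Im\omega\geq0$. The real parts of the two numbers are
therefore at least $\frac12-p$ and $\frac12-\bar p$. This leaves only two
possibilities:
\begin{equation}
\bar p=1,\quad \nu=\tfrac12+i\omega,\qquad\text{or}\qquad
p=1,\quad \nu=\tfrac12+i\varpi.
\end{equation}
Squaring the first gives $\omega=-ij(j+1)$, which is excluded. In the second,
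$q=0$, so $|m|\leq j$ by Eq.~(\ref{range}). Also $\xi\equiv\Im\varpi$ lies in
$[0,\frac12]$, because $\Re\nu\geq0$. Squaring and using Eq.~(\ref{ids}), we get
\begin{equation}
j(j+1)-m^{2}+n^{2}-i\varpi=0,\qquad n=\frac{bm-a\varpi}{M}.\label{quad}
\end{equation}
The real part of this equation is
\begin{equation}
\left[j(j+1)-m^{2}\right]+(\Re n)^{2}+\xi\left(1-\frac{a^{2}}{M^{2}}\xi\right)=0.
\end{equation}
All three terms are non-negative, which forces $j=m=0$ and $\xi=0$. The imaginary
part of Eq.~(\ref{quad}) then gives $\varpi=0$. Hence $\omega=0$, which is again
excluded. Three consequences follow.

(i) \emph{The regular solution is unique up to a factor, and $Q(\nu)\neq0$ for
$\nu\neq0$.} The second statement is immediate. For the first, Frobenius theory
allows two smooth solutions only if $\widehat c=-N$ and one of
$\widehat a,\widehat b$ lies in $\{0,-1,\dots,-N\}$, for some integer $N\geq0$. Then
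$\widehat a$ or $\widehat c-\widehat b=\frac12+\bar\tau+\nu$ would be a non-positive
integer.

(ii) \emph{For scalars and covectors, the equation $\Box f=S$ has a regular
solution whenever $S$ is regular.} Here $\Re\widehat c\geq0$. If $S_{k}$ are the
Taylor coefficients of the source in Eq.~(\ref{hyp}), those of $\mathcal R$ obey
\begin{equation}
(k+1)(k+\widehat c)\mathcal R_{k+1}+(k+\widehat a)(k+\widehat b)\mathcal R_{k}=S_{k}.
\end{equation}
This can always be solved. In the one degenerate case, $\widehat c=0$, we have
$\widehat a\,\widehat b=-\widehat a(\widehat c-\widehat b)\neq0$, and the equation with
$k=0$ fixes $\mathcal R_{0}$. The remaining source vanishes to all orders at $x=0$
and is removed by variation of parameters.

(iii) \emph{Suppose that $\Re\nu>0$, and let $L^{2}$ denote square integrability at
SI with the measure $dr$. Then no nonzero regular solution of Eq.~(\ref{rad}) is in
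$L^{2}$. If the source in (ii) is in $L^{2}$, the regular solution can be chosen in
$L^{2}$ together with two $\rho$-derivatives.} The first claim follows from (i) and
Eq.~(\ref{asym}). For the second, $\sqrt s\,R$ obeys an equation with the operator
$\partial_{\rho}^{2}-\nu^{2}+O(e^{-\rho})$. On $\rho\geq1$ this has a Green function
bounded by a multiple of $e^{-\Re\nu\,|\rho-\rho'|}$, so there is an $L^{2}$ solution
on that half-line. The regular solution from (ii) differs from it by a homogeneous
solution. The growing part of the latter can be cancelled by a multiple of
(\ref{reg}), since $Q(\nu)\neq0$.

We can now settle stability. A mode has \emph{finite energy} if its radial
functions and their $\rho$-derivatives are in $L^{2}$. This is the natural norm for
the action (\ref{act5}): its radial measure is $dr$, and near SI both frames differ
from a static one by bounded transformations.

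Consider a regular mode of finite energy, in any gauge, with $\Re\nu>0$. Then
$\Lambda$ and $\bar\Lambda$ are regular and in $L^{2}$. By (ii) and (iii) we can solve
\begin{equation}
\Box u=-\bar\Lambda,\qquad \Box v=-\Lambda.\label{fix}
\end{equation}
By Eq.~(\ref{LFE2}), $\Box w=\dv\bar\Lambda-\dv\Lambda=0$. Since $w$ is regular and in
$L^{2}$, it vanishes by (iii). According to Eq.~(\ref{gauge2}), the transformation
$(u,v)$ therefore brings the mode to the harmonic gauge. The transformed mode is
still regular and in $L^{2}$, and each of its components solves Eq.~(\ref{rad}). By
(iii), it is zero.

The condition $\Re\nu>0$ holds for all $\Im\omega>0$, and for real
$|\omega|<j+\frac12$. We have thus proved the following.

\medskip
\emph{Let $0\leq a<M$. Every regular finite-energy mode of the full EMDA system with
$\Im\omega>0$ is pure gauge. The same is true for real frequencies with
$0<|\omega|<j+\frac12$. Hence the RLDBH is mode stable and supports no bound states
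of nonzero real frequency below threshold.}
\medskip

In particular, the confinement of superradiant waves described in \cite{CGL} does
not produce a growing mode. The growing scalar solutions of \cite{Li} do not
conflict with this. They are zeros of $Q(-\nu)$ with $\Re\nu>0$, so they behave as
$r^{-1/2+\nu}$ and have infinite energy.

\section{GF, ACS, and DR Computations}

Waves propagate to SI when $\omega$ is real and $|\omega|>j+\frac12$. By complex
conjugation we may take $\omega>0$. We set
\begin{equation}
\nu=-i\widehat\omega,\qquad
\widehat\omega=\sqrt{\omega^{2}-\left(j+\tfrac12\right)^{2}}>0.
\end{equation}
The radial functions of a regular solution of the master equation behave at SI as
\begin{equation}
R\simeq x^{-1/2}\left(\varepsilon\,x^{-i\widehat\omega}
+\varepsilon'x^{i\widehat\omega}\right).\label{inout}
\end{equation}
Here $\varepsilon$ and $\varepsilon'$ are the arrays of incoming and outgoing
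amplitudes. By (i), $\varepsilon$ is arbitrary and determines the regular solution
uniquely. The same holds for covectors and scalars.

The metric induces a Hermitian form on left amplitudes,
\begin{equation}
\langle v,v'\rangle=\tfrac12\sum_{\pm}\left(v_{X_{\pm}}^{*}v'_{X_{\mp}}
+v_{Y_{\pm}}^{*}v'_{Y_{\pm}}\right)+v_{Z}^{*}v'_{Z},\label{form}
\end{equation}
and a similar one, without the last term, on right amplitudes. Each has exactly one
negative direction when the $X$ components are present. On the amplitudes of $h$ we
use the product of the two forms.

By Eq.~(\ref{ladder}), the left and right gradients multiply an incoming amplitude
by the vectors $k$ and $\bar k$ with components
\begin{equation}
\begin{aligned}
k_{X_{\pm}}&=-\tfrac12-i\widehat\omega\mp i\varpi,&
k_{Y_{\pm}}&=\mp\sqrt{j(j+1)-m(m\mp1)},& k_{Z}&=in,\\
\bar k_{X_{\pm}}&=-\tfrac12-i\widehat\omega\mp i\omega,&
\bar k_{Y_{\pm}}&=\pm\sqrt{j(j+1)}.&&
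\end{aligned}
\end{equation}
For $|m|=j+1$ there is nothing for the left gradient to act on, and we set $k=0$.
By Eq.~(\ref{divs}), the two divergences act on incoming amplitudes as
$-\langle k,\cdot\rangle$ and $-\langle\bar k,\cdot\rangle$. Both vectors are null:
\begin{equation}
\begin{split}
\langle k,k\rangle&=\tfrac14+\widehat\omega^{2}-\varpi^{2}+j(j+1)-m^{2}+n^{2}=0,\\
\langle\bar k,\bar k\rangle&=\tfrac14+\widehat\omega^{2}-\omega^{2}+j(j+1)=0.
\end{split}
\end{equation}

We now identify the physical polarizations. Given any regular mode, solve
Eq.~(\ref{fix}) by (ii). As before $\Box w=0$. If $|m|\leq j$, then $k$ and $\bar k$
are nonzero, so every regular solution of $\Box f=0$ is the divergence of a regular
homogeneous solution $v$, and also of a regular homogeneous solution $u$. Adding
such a $v$ makes $w=0$, which gives the harmonic gauge. A further homogeneous
transformation with $\dv u=\dv v=2\Upsilon$ removes $\Upsilon$. If $|m|=j+1$, then
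$w$ and $\Upsilon$ are absent from the start. Every regular mode is thus equivalent
to one with
\begin{equation}
\mathbb Lh=0,\qquad \dv h=\dvb h=0,\qquad \Upsilon=0.\label{TT}
\end{equation}
Conversely, Eq.~(\ref{TT}) implies the LFEs.

The divergences of a regular solution of $\mathbb Lh=0$ are themselves regular
solutions of the master equation. They vanish if and only if their incoming
amplitudes do, that is, if and only if $\varepsilon\in k^{\perp}\otimes\bar k^{\perp}$.
In a transformation that preserves Eq.~(\ref{TT}), we can set $w=0$ by adding a
trivial pair $(df,-df)$, using (ii). Then $u$ and $v$ are divergence-free
homogeneous solutions. Such transformations shift $\varepsilon$ by an arbitrary
element of $k\otimes\bar k^{\perp}+k^{\perp}\otimes\bar k$. The space of physical
polarizations is therefore
\begin{equation}
\mathcal P=(k^{\perp}/\mathbb Ck)\otimes(\bar k^{\perp}/\mathbb C\bar k).
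\end{equation}
The form (\ref{form}) is positive definite on the first factor. Indeed, either $k$
is a nonzero null vector of a form with one negative direction, or $|m|=j+1$ and the
left space is a single positive direction. The same argument applies to the second
factor, so the product form is positive definite on $\mathcal P$.

From the counting in Sect.~4, $\mathcal P$ is trivial for $j=0$. For $j\geq1$ its
dimension is
\begin{equation}
N_{jm}=\begin{cases}6,&|m|<j,\\ 4,&|m|=j,\\ 2,&|m|=j+1.\end{cases}\label{count}
\end{equation}
Equivalently, each pair $(l,m)$ with $|m|\leq l$ carries two polarizations for each
$j\in\{l-1,l,l+1\}$ with $j\geq1$. This gives $2$, $4$, and $6$ polarizations for
$l=0$, $l=1$, and $l\geq2$, as expected for two scalars, a photon, and a graviton.

To define GF we need the flux. Up to total derivatives and the measure, the
quadratic part of the Lagrangian (\ref{act5}) is
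$-\frac12h^{IJ}\delta\mathcal E_{IJ}-\Upsilon\,\delta\mathcal S$. After integration by
parts this equals
\begin{equation}
-\tfrac14D_{P}h_{IJ}D^{P}h^{IJ}+\tfrac12R_{PIJQ}h^{IJ}h^{PQ}
+\tfrac14(\Lambda^{2}+\bar\Lambda^{2})+2(\partial\Upsilon)^{2}.
\end{equation}
In the gauge (\ref{TT}) only the first term contributes to the conserved symplectic
current \cite{LW} of a mode and its complex conjugate. Total derivatives, and the
dualizations of Sect.~2, change this current by the divergence of a stationary
bivector, which carries no flux through a sphere. Up to a constant, the radial flux
is therefore
\begin{equation}
\mathcal F=\Im\int_{0}^{\pi}\Delta\,\langle h,\partial_{r}h\rangle\sin\theta\,d\theta
=\frac{4b\,\widehat\omega}{2j+1}\left[\langle\varepsilon',\varepsilon'\rangle
-\langle\varepsilon,\varepsilon\rangle\right],
\end{equation}
where the last expression is its value at SI, from Eq.~(\ref{inout}). Since
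$\mathcal F$ is independent of $r$, the ratio of the flux into the horizon to the
incoming flux is
$\gamma=1-\langle\varepsilon',\varepsilon'\rangle/\langle\varepsilon,\varepsilon\rangle$.

Equation (\ref{asym}) gives the reflection matrix. For a component with weights $p$
and $\bar p$,
\begin{equation}
\varepsilon'=\frac{\Gamma(2i\widehat\omega)}{\Gamma(-2i\widehat\omega)}\,
g_{p}(\varpi)\,g_{\bar p}(\omega)\,\varepsilon,\qquad
g_{p}(y)=\frac{\Gamma\left(\frac12-p-i(y+\widehat\omega)\right)}
{\Gamma\left(\frac12-p-i(y-\widehat\omega)\right)}.\label{Smatrix}
\end{equation}
The Hermitian form pairs the weights $(p,\bar p)$ with $(-p,-\bar p)$. By the
reflection formula
$\Gamma(\frac12-p+iy)\Gamma(\frac12+p-iy)=(-1)^{p}\pi/\cosh\pi y$,
\begin{equation}
g_{p}(y)^{*}\,g_{-p}(y)=\frac{\cosh\pi(y-\widehat\omega)}{\cosh\pi(y+\widehat\omega)},
\end{equation}
which does not depend on $p$. The reflection matrix is thus a multiple of an
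isometry, and
\begin{equation}
1-\gamma=\frac{\cosh\pi(\varpi-\widehat\omega)\,\cosh\pi(\omega-\widehat\omega)}
{\cosh\pi(\varpi+\widehat\omega)\,\cosh\pi(\omega+\widehat\omega)}.\label{refl}
\end{equation}
Using Eq.~(\ref{ids}), we reach our main result.

\medskip
\emph{Let $0\leq a<M$, $j\geq1$, $|m|\leq j+1$, and $\omega>j+\frac12$. Each of the
$N_{jm}$ physical polarizations of the coupled EMDA system has the GF}
\begin{equation}
\gamma_{jm}=\frac{\sinh(\pi\widetilde\omega/\kappa)\,\sinh(2\pi\widehat\omega)}
{\cosh\pi(\varpi+\widehat\omega)\,\cosh\pi(\omega+\widehat\omega)}.\label{GF}
\end{equation}
\emph{There are no other propagating modes.}
\medskip

For $|m|\leq j$, this coincides with the GF of a test scalar of orbital number $j$
\cite{Li,SA}. The modes with $|m|=j+1$ have no scalar counterpart.

The static limit provides an independent check. Take the three coupled axial
equations (3.6)--(3.7) of \cite{PRW2}, with the couplings of the EMDA theory, and
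pass to the linear dilaton limit \cite{CGL}. With $y=1-2M/r$,
$\partial_{*}=(r-2M)\partial_{r}$, and $\ell=l(l+1)$, they become
$(\partial_{*}^{2}+\omega^{2}-\mathcal V)\Psi=0$, where
\begin{equation}
\mathcal V=\frac{3y^{2}-2y}{4}+y\begin{pmatrix}
\ell+2&\sqrt{2\ell-4}&\sqrt{2\ell}\\ \sqrt{2\ell-4}&\ell-2&0\\ \sqrt{2\ell}&0&\ell+2
\end{pmatrix}.
\end{equation}
The constant matrix has the eigenvalues $\lambda=j(j+1)$ with $j=l-1,l,l+1$. The
diagonalized potentials are $W^{2}-\partial_{*}W-\lambda^{2}$, with $W=\lambda+y/2$.
Their Darboux partners $W^{2}+\partial_{*}W-\lambda^{2}$ are the potentials of a test
scalar of orbital number $j$. Darboux partners have equal transmission
probabilities, in agreement with Eq.~(\ref{GF}) at $a=0$.

An NAF spacetime has no plane waves, so the normalization of ACS is a convention.
We follow \cite{SA} in assigning $\pi\gamma/\omega^{2}$ to each partial wave, and we
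carry out the sum over $m$ explicitly. Summing over polarizations,
\begin{equation}
\sigma_{abs}^{j,m}=\frac{\pi N_{jm}}{\omega^{2}}\gamma_{jm},\qquad
\sigma_{abs}^{Total}=\sum_{1\leq j<\omega-1/2}\;\sum_{m=-j-1}^{j+1}\sigma_{abs}^{j,m}.
\end{equation}
The sum is finite at each frequency, and it vanishes for $\omega<3/2$. With the
Hawking occupation number, DR is
\begin{equation}
\Gamma^{j,m}=\frac{\sigma_{abs}^{j,m}}{e^{\widetilde\omega/T_{H}}-1}
=\frac{\pi N_{jm}\left(e^{4\pi\widehat\omega}-1\right)}
{\omega^{2}\left[e^{2\pi(\varpi+\widehat\omega)}+1\right]
\left[e^{2\pi(\omega+\widehat\omega)}+1\right]}.\label{DR}
\end{equation}
The number of quanta emitted per unit time and frequency is
$(\omega^{2}/2\pi^{2})\sum_{j,m}\Gamma^{j,m}$. Since $\sum_{m}N_{jm}=6(2j+1)$, the
static BH emits exactly six times as much as it would in a test scalar field with
the $S$-wave removed.

We turn to superradiance. By Eq.~(\ref{GF}), $\gamma_{jm}<0$ if and only if
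\begin{equation}
j+\tfrac12<\omega<m\Omega_{H}.
\end{equation}
Because $\Omega_{H}<1$, this requires $m=j+1\geq2$. This is why no superradiance was
found for scalars in \cite{SA}. For $m=j+1$ the window is non-empty exactly when
$\Omega_{H}>1-1/(2m)$. As $a/M=2\Omega_{H}/(1+\Omega_{H}^{2})$, this condition reads
\begin{equation}
\frac{a}{M}>1-\frac{1}{8m^{2}-4m+1},\qquad m=2,3,\dots\label{thr}
\end{equation}

The gain is $-\gamma_{jm}$. In Eq.~(\ref{refl}), the ratio containing $\varpi$ is
smaller than $e^{2\pi\widehat\omega}$. It tends to this value as $a\to M$ at fixed
$\omega<m$, since then $\varpi\to-\infty$. Hence
\begin{equation}
1-\gamma_{jm}<\frac{1+e^{-2\pi(\omega-\widehat\omega)}}
{1+e^{-2\pi(\omega+\widehat\omega)}},
\end{equation}
with equality in that limit. The right-hand side increases with $\omega$. Its
supremum over $\omega<m$ is its value at $\omega=m$, where
$2\widehat\omega=\sqrt{4m-1}$. For $m\geq3$ the gain is then less than
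$e^{-\pi(6-\sqrt{11})}<3\times10^{-4}$, so the case $m=2$ dominates. We conclude as
follows.

\medskip
\emph{The RLDBH superradiantly scatters EMDA waves to SI if and only if
$a/M>24/25$, that is, $\Omega_{H}>3/4$. The supremum of the gain over all modes and
all $a<M$ is}
\begin{equation}
\frac{e^{-\pi(4-\sqrt7)}-e^{-\pi(4+\sqrt7)}}{1+e^{-\pi(4+\sqrt7)}}\approx0.0142.
\label{gain}
\end{equation}
\emph{It is approached by the modes $j=1$, $m=2$, as $a\to M$ and then $\omega\to2$
from below.}
\medskip

These modes also control the emission near extremality. As $a\to M$ at fixed
$\omega>m$, we have $\varpi\to+\infty$ and DR vanishes. This covers every mode of a
test scalar. In the bands $m-\frac12<\omega<m$ with $m\geq2$, however,
Eq.~(\ref{DR}) has the positive limit
\begin{equation}
\Gamma^{m-1,m}\longrightarrow\frac{2\pi}{\omega^{2}}\,
\frac{e^{4\pi\widehat\omega}-1}{e^{2\pi(\omega+\widehat\omega)}+1}.
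\end{equation}

\section{Conclusion}

We have solved the LFEs of the EMDA theory on the non-extremal RLDBH at every
nonzero frequency in the closed upper half-plane. In frames adapted to the two
torsionful connections, all components obey the master equation (\ref{master}).
After the constraints and the gauge freedom are accounted for, this gives the
reflection matrix (\ref{Smatrix}), the GF (\ref{GF}), and the DR (\ref{DR}) for all
the degrees of freedom of the theory. Ordinary units are restored by multiplying
$\omega$, $\kappa$, and $\Omega_{H}$ by $r_{0}$.

The results change the picture drawn from test scalars. The RLDBH does radiate
superradiantly to SI once $a/M>24/25$, with thresholds (\ref{thr}) and maximal gain
(\ref{gain}). Its emission persists as $T_{H}\to0$, in separated frequency bands.
Nevertheless, it has no exponentially growing mode of finite energy.

Our stability statement concerns modes. We have not treated stationary
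perturbations or the exactly extremal BH, and we have not proved boundedness or
decay for general initial data. The explicit Green functions of Eq.~(\ref{hyp})
should be a useful starting point for the last question. It would also be natural
to apply the same frames to the fermions of the corresponding supergravity.

\begin{thebibliography}{99}

\bibitem{Hawking} S.W. Hawking, Commun. Math. Phys. 43 (1975) 199.

\bibitem{TP} S.A. Teukolsky, W.H. Press, Astrophys. J. 193 (1974) 443.

\bibitem{Page} D.N. Page, Phys. Rev. D 14 (1976) 3260.

\bibitem{Hintz} P. Hintz, Perturbations of Kerr--Newman black holes: separation and
mode stability, arXiv:2609.33661.

\bibitem{CGL} G. Cl\'ement, D. Gal'tsov, C. Leygnac, Linear dilaton black holes,
Phys. Rev. D 67 (2003) 024012, arXiv:hep-th/0208225.

\bibitem{Li} R. Li, Analytical studies of Hawking radiation and quasinormal modes in
rotating linear dilatonic black hole, arXiv:1204.6405.

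\bibitem{SA} I. Sakalli, O.A. Aslan, Absorption cross-section and decay rate of
rotating linear dilaton black holes, arXiv:1602.04233.

\bibitem{Sakalli} I. Sakalli, Analytical solutions in rotating linear dilaton black
holes: resonant frequencies, quantization, greybody factor, and Hawking radiation,
arXiv:1606.00896.

\bibitem{PRW1} C.N. Pope, D.O. Rohrer, B.F. Whiting, On the perturbations of
Gibbons--Maeda black holes in Einstein--Maxwell-dilaton theories, arXiv:2405.11042.

\bibitem{PRW2} C.N. Pope, D.O. Rohrer, B.F. Whiting, Perturbations of black holes in
Einstein--Maxwell-dilaton-axion (EMDA) theories, arXiv:2508.04589.

\bibitem{HZ} C. Hull, B. Zwiebach, Double field theory, JHEP 09 (2009) 099.

\bibitem{BHL} R. Blumenhagen, F. Hassler, D. L\"ust, Double field theory on group
manifolds, JHEP 02 (2015) 001.

\bibitem{Lee} K.-H. Lee, Stability and moduli space of generalized Ricci solitons,
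arXiv:2303.00149.

\bibitem{DVV} R. Dijkgraaf, H. Verlinde, E. Verlinde, Nucl. Phys. B 371 (1992) 269.

\bibitem{GRS} A. Giveon, E. Rabinovici, A. Sever, Beyond the singularity of the 2-D
charged black hole, arXiv:hep-th/0305140.

\bibitem{LT} O. Lunin, J. Tian, Separation of variables in the WZW models,
arXiv:2012.15083.

\bibitem{JM} C.V. Johnson, R.C. Myers, A conformal field theory of a rotating dyon,
arXiv:hep-th/9503027.

\bibitem{MS} J. Maharana, J.H. Schwarz, Nucl. Phys. B 390 (1993) 3.

\bibitem{VMK} D.A. Varshalovich, A.N. Moskalev, V.K. Khersonskii, Quantum Theory of
Angular Momentum, World Scientific, 1988, Ch.~4.

\bibitem{NIST} F.W.J. Olver et al. (Eds.), NIST Handbook of Mathematical Functions,
Cambridge University Press, 2010, Sect.~15.8.

\bibitem{LW} J. Lee, R.M. Wald, J. Math. Phys. 31 (1990) 725.

\end{thebibliography}

\end{document}
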